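\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\LL{\mathcal{L}}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\nn{\mathfrak{n}}
\newcommand\1{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Uniform Sobolev estimates and conjugate points]{Uniform Sobolev estimates on metric cones with conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator with an inverse-square potential on an $n$-dimensional metric cone. Let $\kappa$ be the largest multiplicity of conjugate points within distance $\pi$ on the cross-section. We prove uniform $L^p\to L^q$ resolvent estimates for $\frac2{n+1}<\frac1p-\frac1q\le\frac2n$ and $\min(q,p')>\frac{2(2n-\kappa)}{2n-\kappa-2}$, under the natural condition at the tip. This threshold is optimal whenever the multiplicity $\kappa$ occurs at a distance less than $\pi$. In particular, any conjugate point at such a distance destroys part of the Euclidean range. The main tool is a restriction estimate at the exponent $\frac{2n}{n-1}$ for superpositions of Lagrangian states with arbitrary caustics.
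\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines how conjugate points affect the uniform Sobolev inequality on a metric cone. Let $(Y,h)$ be a closed smooth Riemannian manifold of dimension $n-1\ge2$, and equip $X=(0,\infty)\times Y$ with the metric $g=dr^2+r^2h$. Let $V_0\in C^\infty(Y)$ be real, and assume that the smallest eigenvalue $\nu_0^2$ of $-\Delta_h+V_0+(n-2)^2/4$ is positive, with $\nu_0>0$. We denote by
\[
\LL_V=-\Delta_g+V_0(y)r^{-2}
\]
the Friedrichs extension on $L^2(X)$, and ask for which pairs $(p,q)$ one has
\begin{equation}\label{sob}
\|(\LL_V-\sigma)^{-1}f\|_{L^q(X)}\le C|\sigma|^{\frac n2(\frac1p-\frac1q)-1}\|f\|_{L^p(X)},\qquad \sigma\in\C\setminus[0,\infty).
\end{equation}

For the Laplacian on $\R^n$, Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez \cite{Gut} showed that the range is
\begin{equation}\label{eucl}
\frac2{n+1}\le\frac1p-\frac1q\le\frac2n,\qquad \min(q,p')>\frac{2n}{n-1}.
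\end{equation}
Mizutani, Zhang and Zheng \cite{MZZ}, building on \cite{BPST,BM}, treated inverse-square potentials on $\R^n$. For $\nu_0>1/2$ they obtained all of \eqref{eucl}, together with the non-admissible Strichartz estimates
\begin{equation}\label{str}
\Big\|\int_0^te^{i(t-\tau)\LL_V}F(\tau)\,d\tau\Big\|_{L^2_tL^{\frac{2n}{n-2s},2}}\le C\|F\|_{L^2_tL^{\frac{2n}{n+2(2-s)},2}}
\end{equation}
for $\frac n{2(n-1)}\le s\le\frac{3n-4}{2(n-1)}$. They raised the problem of extending these results to metric cones, and identified conjugate points as the obstacle \cite[Remark 1.3]{MZZ}.

Conjugate points do no harm to estimates with dual exponents. This was shown by Guillarmou and Hassell \cite{GH} for nontrapping asymptotically conic manifolds; see also \cite{GHK}, and \cite{HZ,ZZ} for the admissible Strichartz estimates. Arguments which pass through $L^2$ and the Stein--Tomas theorem require $\min(q,p')\ge\frac{2(n+1)}{n-1}$, as in \cite{BHSS} on compact manifolds. Below this exponent the known proofs use pointwise bounds on the kernel, and such bounds fail at caustics; see \cite{JZ} for the effect of focusing on dispersive estimates.

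The multiplicity of a geodesic segment is the dimension of the space of Jacobi fields vanishing at both of its ends. Let $\kappa\in\{0,\dots,n-2\}$ be the largest multiplicity of a geodesic segment of $Y$ whose length lies in $(0,\pi]$.

\begin{theorem}[Uniform Sobolev inequality]\label{thm:sob}
The estimate \eqref{sob} holds if
\begin{equation}\label{range}
\frac2{n+1}<\frac1p-\frac1q\le\frac2n\quad\text{and}\quad
\frac1p-\frac12,\ \ \frac12-\frac1q\ \in\ \Big(\frac1{2n-\kappa},\frac{1+\nu_0}n\Big).
\end{equation}
\end{theorem}

Nothing is assumed about the structure of the caustics. The upper bound $(1+\nu_0)/n$ reflects the behaviour $r^{\nu_0-(n-2)/2}$ of the resolvent kernel at the tip, and is no restriction when $V_0\ge0$. Our second result shows that the lower bound is the right one.

\begin{theorem}[Necessary conditions]\label{thm:nec}
Suppose that \eqref{sob} holds with $1<p<2<q<\infty$, and put $\mu=\min(\frac1p-\frac12,\frac12-\frac1q)$.
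\begin{enumerate}
\item[(i)] If $Y$ has a geodesic segment of length less than $\pi$ and multiplicity $j$, then
\[
(2n-j)\mu+(n+1)\Big(\frac1p-\frac1q\Big)\ge3 .
\]
\item[(ii)] If $Y$ is a round sphere of radius less than $1$ and $V_0=0$, then $n\mu+\frac1p-\frac1q\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that the multiplicity $\kappa$ occurs at a length less than $\pi$. Then by (i), for every $\mu<1/(2n-\kappa)$, the estimate \eqref{sob} fails once $1/p-1/q$ is close to $2/(n+1)$. Among the dilates $(Y,a^2h)$ of a given manifold, at most $n-2$ violate this proviso; the unit sphere is such an exception. For $\kappa=0$ the threshold is the Euclidean one, while any conjugate point at a distance less than $\pi$ removes an open subset of \eqref{eucl}. The best threshold valid on all cones is $\min(q,p')>2(n+2)/n$.
\end{remark}

Part (ii) shows that the estimates of \cite{KRS} and \cite{MZZ} can fail even on the line $1/p-1/q=2/n$.

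\begin{corollary}\label{cor}
Let $Y$ be a round sphere of radius less than $1$, let $V_0=0$, and let $\frac12<s<1-\frac2n$. Then \eqref{sob} fails for $p=\frac{2n}{n+2(2-s)}$, $q=\frac{2n}{n-2s}$, and \eqref{str} fails too. Such $s$ exist for $n\ge5$, and $s=\frac n{2(n-1)}$ is one of them for $n\ge6$.
\end{corollary}

\begin{remark}
We do not prove \eqref{sob} on the line $1/p-1/q=2/(n+1)$ itself. Away from that line there remains a gap between \eqref{range} and the conditions of Theorem \ref{thm:nec}, so the theorems identify the threshold in $\min(q,p')$ but not the whole boundary of the range.
\end{remark}

The analytic core of the paper is a restriction theorem. Call a real smooth function $\psi(x,\xi)$, defined near the origin of $\R^n\times\R^{n-1}$, an \emph{elliptic phase} if each map $\xi\mapsto\partial_x\psi(x,\xi)$ parametrizes a hypersurface with definite second fundamental form. For $N\ge2$ put
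\[
\Psi(x,\xi)=N\psi(x/N,\xi),\qquad \E f(x)=\int e^{i\Psi(x,\xi)}f(\xi)\,d\xi .
\]
Here $x$ lies in the cube $Q_0$ of side $cN$ centred at the origin, $f$ is supported in $|\xi|\le c$, and $c>0$ is small depending on $\psi$.

\begin{theorem}[Restriction estimate for Lagrangian states]\label{thm:res}
Let $f=\sum_ja_je^{iN\phi_j}b_j$ be a finite sum, where the real functions $\phi_j$ and the amplitudes $b_j$ lie in a bounded subset of $C^\infty$. Then for every $\epsilon>0$,
\[
\|\E f\|_{L^{\frac{2n}{n-1}}(Q_0)}\le C_\epsilon N^\epsilon\|f\|_{L^2}^{1-\frac1n}\Big(\sum_j|a_j|\Big)^{\frac1n},
\]
with $C_\epsilon$ independent of $N$ and of the number of terms.
\end{theorem}

Thus, at the exponent of the restriction conjecture, no caustic is worse than a perfect focus. For general bounded $f$, a bound $O(N^\epsilon)$ at this exponent is false for some elliptic phases \cite{BG,GHI}.

The proof uses Wolff's induction on scales \cite{Wolff}. At each scale, a wave packet of a Lagrangian state can take part in focusing only at boundedly many times. To see this below the scale at which geometric optics applies, we use complex rays, the homological form of the saddle point method (cf.\ \cite{Pham}) and semialgebraic geometry (cf.\ \cite{KR,BGZZ}). For a superposition, the relevant times are then selected by a weighted majority among its terms.

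We end with some notation. Throughout, $d=n-1$ and $q_0=\frac{2(n+1)}{n-1}$. We write $A\lesssim B$ for $A\le CB$, and $A\lessapprox B$ if $A\le C_\epsilon N^\epsilon B$ for all $\epsilon>0$. A term is \emph{negligible} if it is $O(N^{-M})$ for all $M$, relative to the size of the data. An \emph{$R$-bump} is a function $\chi(\xi)$ supported in a ball of radius $R^{-1/2}$ with $|\partial^\gamma\chi|\le R^{|\gamma|/2}$ for $|\gamma|\le10n$.

\section{The proof of the restriction estimate}

Choose coordinates $x=(x',t)$ in which $\partial_{x'}\partial_\xi\psi$ is invertible. The curves on which $\partial_\xi\Psi(\cdot,\xi)$ is constant are called \emph{rays}; they are graphs over $t$ of bounded slope. By ellipticity, the derivative $\frac d{dt}\partial_\xi^2\Psi$ along a ray is definite. Taking $c$ small, we may assume that it is as close as we wish to a fixed definite matrix $H$. We use the estimates of H\"ormander and Stein \cite[Chapter 2]{Sog}:
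\begin{equation}\label{basic}
\sup_t\|\E f(\cdot,t)\|_{L^2}\lesssim\|f\|_2,\qquad \|\E f\|_{L^{q_0}}\lesssim\|f\|_2 .
\end{equation}
For $\rho\ge1$ define
\[
\M_\rho f(x)=N^{-100n}+\sup\big\{|\E(\chi f)(x)|:\ \chi\text{ is an $R$-bump},\ R\ge\rho\big\}.
\]

\begin{proposition}\label{prop:dec}
Let $1\le\rho\le N$. Let $f=\sum_ja_jf_j$ be a finite sum with $f_j=e^{iN\phi_j}b_j$, where the $\phi_j$ are real and bounded in $C^\infty$, and $|\partial^\gamma b_j|\le C_\gamma\rho^{|\gamma|/2}$ for all $\gamma$. Then $\E f=u_1+u_2$ on $Q_0$, where
\[
|u_1(x)|\lessapprox\sum_j|a_j|\,\M_\rho f_j(x),\qquad \|u_2\|_2^2\lessapprox\rho\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}[\bf The proof of Theorem \ref{thm:res}]
Let $S=\sum|a_j|$. Then $|\E f|\lesssim S$ and $\M_\rho f_j\lesssim\rho^{-d/2}$. For $\lambda\ge N^{-d/2+2\epsilon}S$, apply the proposition with $\rho=(N^{2\epsilon}S/\lambda)^{2/d}$. This gives
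\[
\lambda^{2+2/d}\,|\{|\E f|>\lambda\}|\lesssim N^{C\epsilon}S^{2/d}\|f\|_2^2 .
\]
We sum over the $O(\log N)$ dyadic values of $\lambda$. Smaller values are handled by $\|\E f\|_2^2\lesssim N\|f\|_2^2$. Since $2+2/d=2n/(n-1)$, the theorem follows.
\end{proof}

\begin{proof}[\bf The proof of Proposition \ref{prop:dec}]
Fix a small $\epsilon$, an integer $K\sim N^\epsilon$, and $\Lambda=K^\epsilon$. Implicit constants may depend on $\epsilon$, but exponents written as $C$ depend only on $n$. It suffices to prove the bounds with a loss of $K^C$. If $\rho\le K^4$ we take $u_2=0$, so assume $\rho>K^4$. At the cost of a factor $K^d$, we may assume that each $b_j$ is supported in a ball of radius $1/K$.

Divide $Q_0$ into $K^n$ equal cubes, and repeat until the side is at most $\rho$. This takes at most $2/\epsilon$ steps. Fix a real $g\in C_0^\infty(|\xi|<1)$ with $\|g\|_2=1$. For a cube $Q$ with side $R$ and centre $x_Q$, and for $z=(\theta,v)\in\R^{2d}$, put
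\begin{gather*}
g_z(\xi)=g(R^{1/2}(\xi-\theta))\,e^{-i\Psi(x_Q,\xi)-iv\cdot\xi},\\
c^Q_z(f)=\int f\,\overline{g_z}\,d\xi,\qquad S_Qc=\frac{R^{d/2}}{(2\pi)^d}\int c_zg_z\,dz .
\end{gather*}
Then $S_Qc^Q(f)=f$, and $\|S_Qc\|_2^2\le(2\pi)^{-d}R^{d/2}\|c\|_2^2$ with equality for $c=c^Q(f)$. The operations below enlarge supports in $\xi$ by $o(1)$ in total. For $x\in Q$ we write $z\ni x$ if
\[
|\partial_\xi\Psi(x,\theta)-\partial_\xi\Psi(x_Q,\theta)-v|\le\Lambda R^{1/2},
\]
and we set $W_Q(x,c)=\int_{z\ni x}|c_z|\,dz$.

If $Q'$ is a child of $Q$ and $x\in Q'$, then up to negligible terms
\begin{equation}\label{W}
|\E S_Qc(x)|\lesssim W_Q(x,c),\qquad W_{Q'}\big(x,c^{Q'}(S_Qc)\big)\lesssim\Lambda^dW_Q(x,c).
\end{equation}
Indeed, the $\xi$-derivatives of $\Psi(x,\cdot)-\Psi(x_Q,\cdot)$ are $O(R)$. So $\E g_z(x)$ is $O(R^{-d/2})$, and decays rapidly unless $z\ni x$. The same holds for $\langle g_z,g_{z'}\rangle$ when $z'\ni x$ is a packet of $Q'$. This inner product also vanishes unless $|\theta'-\theta|\le2(R/K)^{-1/2}$, which for fixed $z$ confines $z'\ni x$ to a set of measure $O(\Lambda^d)$.

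Now let $R>\rho$, and divide the time interval of $Q$ into $K$ equal intervals.

\begin{lemma}\label{lem:one}
For each $j$ and $z$ there is a family $\mathcal I_j(z)$ of at most $C_0=O(1)$ of these intervals with the following property. If $x=(x',t)\in Q$ and $I$ is the interval containing $t$, then
\[
\int_{z\ni x,\ I\notin\mathcal I_j(z)}|c^Q_z(f_j)|\,dz\lesssim K^C\M_\rho f_j(x).
\]
\end{lemma}

The lemma is proved in Section \ref{sec:one}. Let $w_z=\sum_j|a_jc^Q_z(f_j)|$. Call an interval $I$ \emph{popular} for $z$ if the indices $j$ with $I\in\mathcal I_j(z)$ contribute more than half of this sum. At most $2C_0$ intervals are popular for a given $z$.

We define functions $f_Q$ recursively, starting from $f_{Q_0}=f$. For a child $Q'$ of $Q$, let $Z(Q')$ be the set of those $z$ for which the time interval of $Q'$ is popular and $z\ni x$ for some $x\in Q'$. Put
\[
f_{Q'}=S_Q\big(\1_{Z(Q')}\,c^Q(f_Q)\big).
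\]
Since $\Lambda R^{1/2}\le R/K$, each $z$ belongs to $O(1)$ of the sets $Z(Q')$. Hence $\sum_{Q'}\|f_{Q'}\|_2^2\lesssim\|f_Q\|_2^2$. Summing over the last generation, we get $\sum_Q\|f_Q\|_2^2\lesssim\|f\|_2^2$. By \eqref{basic}, the function $u_2=\sum_Q\1_Q\E f_Q$ obeys the required bound.

To estimate $u_1$, let $e_Q(x)=W_Q(x,c^Q(f-f_Q))$. We have
\[
f-f_{Q'}=S_Q\big[c^Q(f-f_Q)+\1_{Z(Q')^c}\,c^Q(f_Q)\big]
\]
and $|c^Q_z(f_Q)|\le w_z+|c^Q_z(f-f_Q)|$. Let $x\in Q'$, $z\ni x$ and $z\notin Z(Q')$. The time interval $I$ of $Q'$ is then not popular for $z$, so
\[
w_z\le2\sum_{j:\ I\notin\mathcal I_j(z)}|a_jc^Q_z(f_j)| .
\]
By \eqref{W} and Lemma \ref{lem:one},
\[
e_{Q'}(x)\lesssim\Lambda^d\Big(e_Q(x)+K^C\sum_j|a_j|\M_\rho f_j(x)\Big).
\]
We start from $e_{Q_0}=0$, and $\Lambda^{2d/\epsilon}=K^{2d}$. In the last generation $|u_1|\lesssim e_Q$ on $Q$ up to a negligible term, by \eqref{W}. This gives the bound on $u_1$.
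\end{proof}

\subsection{Non-stationary phase for polynomials}
We use the following facts from \cite[Chapter 5]{BPR} and \cite{YC}. A semialgebraic set whose complexity (number and degrees of the defining polynomials) is bounded has boundedly many connected components. Two points in the same component are joined in it by a semialgebraic path of bounded complexity. If the set is compact, it has a triangulation of bounded complexity compatible with a given subset of the same kind. If it has dimension $d$ and lies in a ball of radius $\Lambda$, its $d$-dimensional volume is $O(\Lambda^d)$. None of these bounds depends on the coefficients.

\begin{lemma}\label{lem:ns}
Let $P$ be a real polynomial on $\R^d$ of degree at most $m$, let $b\in C_0^\infty(|\xi|<1)$, and let $\Lambda\ge1$. If $|\nabla P(\zeta)|\ge\Lambda$ for all $\zeta\in\C^d$ with $|\zeta|\le\Lambda$, then $|\int e^{iP}b\,d\xi|\le C\Lambda^{-M}$ for every $M$. The constant depends only on $d$, $m$, $M$ and finitely many derivatives of $b$.
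\end{lemma}

\begin{proof}
Write $be^{|\xi|^2}$ as a Fourier integral. It is then enough to bound $\int_{\R^d}e^{\Theta}d\xi$, where
\[
\Theta(\zeta)=iP(\zeta)+iw\cdot\zeta-\zeta\cdot\zeta,\qquad w\in\R^d,\ |w|\le\Lambda/4 .
\]
Up to an error $O(\Lambda^de^{-\Lambda^2/256})$ we may integrate over the real ball $\Delta=\{|\xi|\le\Lambda/16\}$. On the complex ball $|\zeta|\le\Lambda/8$ we have $|\nabla\operatorname{Re}\Theta|\ge\Lambda/2$. Let
\[
S=\{|\zeta|\le\Lambda/8,\ \operatorname{Re}\Theta\le-\Lambda^2/256\}.
\]
Follow the downward gradient flow of $\operatorname{Re}\Theta$ at unit speed for time $\Lambda/16$. This moves $\Delta$ into $S$ and keeps $\partial\Delta$ inside $S$. Thus $\partial\Delta$ is null-homologous in $S$.

Triangulate $S$ with bounded complexity so that $\partial\Delta$ is a subcomplex. Only finitely many simplicial complexes can arise, so $\partial\Delta$ bounds a simplicial $d$-chain in $S$ with bounded coefficients. This chain has volume $O(\Lambda^d)$. The form $e^\Theta d\zeta_1\wedge\dots\wedge d\zeta_d$ is exact on $\C^d$, so its integral over $\Delta$ equals its integral over the chain, which is $O(\Lambda^de^{-\Lambda^2/256})$.
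\end{proof}

\subsection{Proof of Lemma \ref{lem:one}}\label{sec:one}
Fix $j$ and choose $m=O(1/\epsilon)$ with $K^{m-1}\ge N$. Let $P$ be the Taylor polynomial of degree $m$ of $N\phi_j+\Psi(x_Q,\cdot)$ at the centre of the ball supporting $b_j$. On that ball the remainder has derivatives of order $\gamma$ of size $O(K^{|\gamma|})$, so it can be absorbed into the amplitude. Rescale by $R^{1/2}$ and apply Lemma \ref{lem:ns}. We find that $c^Q_z(f_j)$ is negligible unless there is $\zeta\in\C^d$ with
\begin{equation}\label{cray}
|\zeta-\theta|\le\Lambda R^{-1/2},\qquad |\nabla P(\zeta)+v|\le\Lambda R^{1/2}.
\end{equation}
Select such a point $\zeta=\zeta(z)$ measurably. If there is none, if $c^Q_z(f_j)=0$, or if $z\ni x$ for no $x\in Q$, put $\mathcal I_j(z)=\emptyset$.

Let $x_z(t)$ be the ray on which $\partial_\xi\Psi(x_z(t),\theta)=\partial_\xi\Psi(x_Q,\theta)+v$. Consider the complex symmetric matrix
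\[
M_z(t)=\nabla^2P(\zeta)+\partial_\xi^2\Psi(x_z(t),\theta)-\partial_\xi^2\Psi(x_Q,\theta).
\]
Call $t$ \emph{focal} if $|M_z(t)w|\le R/K$ for some unit vector $w\in\C^d$ with $|\operatorname{Im}w|\le1/K$. Let $\mathcal I_j(z)$ consist of the intervals which contain a focal time.

If $t_1,t_2$ are focal with vectors $w_1,w_2$, symmetry gives
\[
|w_1^T(M_z(t_1)-M_z(t_2))w_2|\le2R/K .
\]
The matrix $(M_z(t_1)-M_z(t_2))/(t_1-t_2)$ is close to $H$. So if $|t_1-t_2|$ exceeds a large multiple of $R/K$, then $\operatorname{Re}w_1$ and $\operatorname{Re}w_2$ are nearly orthogonal for the definite form $H$. There are at most $d$ such vectors, and hence $\#\mathcal I_j(z)=O(1)$.

Now fix $x=(x',t)\in Q$. Let $\Pi$ be the sum of $P$ and the corresponding Taylor polynomial of $\Psi(x,\cdot)-\Psi(x_Q,\cdot)$. If $z\ni x$ satisfies \eqref{cray}, then $|x-x_z(t)|\lesssim\Lambda R^{1/2}$, and so
\[
|\nabla\Pi(\zeta)|\lesssim\Lambda R^{1/2},\qquad \nabla^2\Pi(\zeta)=M_z(t)+O(\Lambda R^{1/2}).
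\]
If moreover $t$ is not focal, then $\zeta(z)$ lies in the set $E\subset\C^d$ defined by
\begin{gather*}
|\operatorname{Im}\zeta|\le\Lambda R^{-1/2},\qquad |\nabla\Pi(\zeta)|\le C'\Lambda R^{1/2},\\
|\nabla^2\Pi(\zeta)w|\ge\frac R{2K}|w|\quad\text{whenever }|\operatorname{Im}w|\le\frac{|w|}K .
\end{gather*}
This set is semialgebraic of bounded complexity. Along any path in $E$,
\[
|\dot\zeta|\le K|\operatorname{Im}\dot\zeta|+\frac{2K}R\big|(\nabla\Pi(\zeta))^{\textstyle\cdot}\big| .
\]
On a semialgebraic path of bounded complexity, each real coordinate of $\operatorname{Im}\zeta$ and of $\nabla\Pi(\zeta)$ is monotone on $O(1)$ pieces. Its total variation is therefore bounded by a multiple of its supremum, and the path has length $O(K\Lambda R^{-1/2})$.

Thus $E$ is covered by $O(1)$ balls of that radius, and the non-negligible $z$ in the integral of the lemma form a set of measure $O(K^d\Lambda^{2d})$. Finally, for $z\ni x$ the function $\overline{g_z}e^{-i\Psi(x,\cdot)}$ is $O(\Lambda^{10n})$ times an $R$-bump. So $|c^Q_z(f_j)|\lesssim\Lambda^{10n}\M_\rho f_j(x)$, and the lemma follows. \qed

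\section{The composition of two oscillatory integral operators}

Let $\psi,\tilde\psi$ be elliptic phases, each with its own time coordinate, and let $\E,\tilde\E$ be the associated operators. Let $T$ have the kernel
\begin{equation}\label{T}
T(x,\tilde x)=\int e^{i(\Psi(x,\xi)-\tilde\Psi(\tilde x,\xi))}\,b(x/N,\tilde x/N,\xi)\,d\xi,
\end{equation}
where $b$ is bounded in $C^\infty$ and supported in $|\xi|\le c$. For $0\le\kappa\le d-1$ define
\begin{equation}\label{exps}
\frac1{p_*}=\frac12+\frac1{2n-\kappa},\qquad\frac1{q_*}=\frac1{p_*}-\frac2{n+1},\qquad\beta=\frac{d-\kappa}{2n-\kappa}.
\end{equation}

\begin{proposition}\label{prop:T}
Let $q_*\le q\le\infty$.
\begin{enumerate}
\item[(i)] $\|T\|_{L^{p_*}\to L^q}\lessapprox1$.
\item[(ii)] Let $1\le\ell\le L\le N$, $\Omega\subset\{|t|\lesssim L\}$ and $\tilde\Omega\subset\{|\tilde t|\lesssim\ell\}$. Suppose that
\begin{equation}\label{hyp}
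\Big|\int e^{i(\Psi(x,\xi)-\tilde\Psi(\tilde x,\xi))}\chi(\xi)\,d\xi\Big|\lesssim R^{-\kappa/2}L^{-(d-\kappa)/2}
\end{equation}
for all $R$-bumps $\chi$ supported in $|\xi|\le c$ with $1\le R\le L$, and all $x,\tilde x$ within distance $10\ell$ of $\Omega,\tilde\Omega$ respectively. Then
\[
\|\1_\Omega T\1_{\tilde\Omega}\|_{L^{p_*}\to L^q}\lessapprox(\ell/L)^\beta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Derivatives of the kernel again have the form \eqref{T}. By Sobolev embedding on unit balls, it suffices to take $q=q_*$. Expanding $b$ in a Fourier series, we may assume that $T=\E b\tilde\E^*$ with $b=b(\xi)$.

The kernel is bounded and the domain has volume $O(N^n)$, so only $O(\log N)$ dyadic levels of a function matter. It is therefore enough to test on $|G|\le\1_A$ and $|F|\le\1_B$, where $A\subset\Omega$ and $B\subset\tilde\Omega$. Put
\[
\nn=\frac{|\langle TF,G\rangle|}{(|A||B|)^{1/2}},\qquad a=|A|^{\frac2{n+1}},\qquad D=|A||B|L^{-(d-\kappa)} .
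\]
In this notation, (ii) is the inequality
\begin{equation}\label{goal}
\nn^{2n-\kappa}\lessapprox(a\ell)^{d-\kappa}D .
\end{equation}

{\bf Step 1.} By \eqref{basic}, $\|b\tilde\E^*F\|_2^2\lesssim\ell|B|$ and $\|b\E^*G\|_2^2\lesssim\min(a,L)|A|$. Hence
\begin{equation}\label{f0}
\nn^2\lesssim\ell\min(a,L).
\end{equation}
The function $b\tilde\E^*F$ is a superposition of the states $be^{-i\tilde\Psi(\tilde x,\cdot)}$ with total weight at most $|B|$, and it can be approximated uniformly by finite sums. For $\rho\le L$, \eqref{hyp} shows that these states satisfy $\M_\rho\lesssim\rho^{-\kappa/2}L^{-(d-\kappa)/2}$ on $\Omega$; bumps with $R>L$ are estimated by their volume. Proposition \ref{prop:dec}, applied first to $TF$ and then to $T^*G$, gives
\begin{equation}\label{two}
\nn\lessapprox(D\rho^{-\kappa})^{1/2}+(\rho\ell)^{1/2},\qquad\nn\lessapprox(D\rho^{-\kappa})^{1/2}+(\rho a)^{1/2}.
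\end{equation}
These hold for all $\rho>0$: use \eqref{f0} if $\rho>L$, and \eqref{hyp} with $R=1$ if $\rho<1$. Choosing $\rho$ so that the last term is $\nn/2$, including its constant, we obtain
\begin{equation}\label{f12}
\nn^{2+2\kappa}\lessapprox\ell^\kappa D,\qquad\nn^{2+2\kappa}\lessapprox a^\kappa D .
\end{equation}

This argument always applies with $\ell=L=N$ and with $d$ in place of $\kappa$, because \eqref{hyp} is then trivial. So $\nn^{2n}\lessapprox a^d|A||B|$. Also $\nn^{n+1}\lesssim|A||B|$ by \eqref{basic}. A weighted geometric mean gives $\nn^{2n-\kappa}\lessapprox a^{d-\kappa}|A||B|$, which is (i).

If $\kappa\le d/2$, then \eqref{f0} and the geometric mean of the two bounds \eqref{f12} give
\[
(a\ell)^{d-\kappa}D\gtrapprox\nn^{2+2\kappa}(a\ell)^{d-3\kappa/2}\gtrsim\nn^{2n-\kappa}.
\]
If $\nn\ge a$, then $D\gtrapprox\nn^{\kappa+2}$ by \eqref{f12}, and \eqref{goal} again follows from \eqref{f0}. There remains the case $\kappa>d/2$, $\nn\le a$. For this it suffices to prove $\nn^{n+1}\lessapprox\ell^{d-\kappa}D$, that is,
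\begin{equation}\label{diag}
\|\1_\Omega T\1_{\tilde\Omega}\|_{L^{q_0'}\to L^{q_0}}\lessapprox(\ell/L)^{\frac{d-\kappa}{n+1}}.
\end{equation}

{\bf Step 2.} Let $\{\chi_\tau\}$ be a smooth partition of unity at scale $\ell^{-1/2}$, and let $T_\tau=\E\chi_\tau b\tilde\E^*$. For $T_\tau$ the first inequality in \eqref{two} remains valid when $\rho\ge\ell$. In addition, \eqref{hyp} with $R=\ell$ gives $\nn^2\lesssim D\ell^{-\kappa}$. Since $2\kappa\ge d$,
\[
D\gtrapprox\nn^2\ell^\kappa\max(1,\nn/\ell)^{2\kappa}\ge\nn^2\ell^\kappa(\nn/\ell)^d=\nn^{n+1}\ell^{-(d-\kappa)}.
\]
So each $T_\tau$ satisfies \eqref{diag}, even with $\Omega,\tilde\Omega$ replaced by their $\ell$-neighbourhoods $\Omega^+,\tilde\Omega^+$.

{\bf Step 3.} If each $f_\tau$ is supported in $\operatorname{supp}\chi_\tau$, then up to a negligible term
\begin{equation}\label{decoup}
\Big\|\sum_\tau\E f_\tau\Big\|_{L^{q_0}(\Omega)}\lessapprox\Big(\sum_\tau\|\E f_\tau\|_{L^{q_0}(\Omega^+)}^2\Big)^{1/2}.
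\end{equation}
This is the variable coefficient form of the Bourgain--Demeter theorem \cite{BD}; see \cite{BHS,ILX}. We recall the reduction to \cite{BD}. Let $K=N^\epsilon$, and consider a cap with centre $\theta$ and radius $\delta$, where $K^2\le\delta^{-1}\le\ell^{1/2}K^{-2}$. Use the coordinates $(\delta\,\partial_\xi\Psi(x,\theta),\delta^2t)$. After multiplication by $e^{-i\Psi(x,\theta)}$ and by a cutoff to a ball of radius $K^2$ in these coordinates, each $\E f_\tau$ has its Fourier transform essentially supported within $K^{-2+\epsilon}$ of the corresponding piece of an elliptic paraboloid. So \cite{BD} passes from caps of radius $\delta$ to caps of radius $\delta/K$ at a cost of $K^{C\epsilon}$. We iterate $O(1/\epsilon)$ times, and treat the first and last $O(1)$ steps by the triangle inequality at a cost of $K^C$.

By \eqref{decoup} and duality, there are functions $G_\tau$ on $\Omega^+$ with $\sum\|G_\tau\|_{q_0'}^2=1$ such that
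\[
\|TF\|_{L^{q_0}(\Omega)}\lessapprox\Big|\sum_\tau\langle T_\tau F,G_\tau\rangle\Big|\le\|F\|_{q_0'}\Big\|\sum_\tau T_\tau^*G_\tau\Big\|_{L^{q_0}(\tilde\Omega)} .
\]
Applying \eqref{decoup} to $\tilde\E$ and then Step 2, we obtain \eqref{diag}.
\end{proof}

\section{The Sobolev inequality on the cone}

Let $k=(n-2)/2$ and $\nu=(-\Delta_h+V_0+k^2)^{1/2}$. By separation of variables \cite{CT}, the kernel of $m(\sqrt{\LL_V})$, viewed as an operator on $L^2(Y)$, is
\begin{equation}\label{fc}
(rr')^{-k}K_m(r,r',\nu),\qquad K_m=\int_0^\infty m(\lambda)J_\nu(\lambda r)J_\nu(\lambda r')\,\lambda\,d\lambda .
\end{equation}
Thus the spectral measure consists of dilates of $\PP\PP^*$, where $\PP u=r^{-k}J_\nu(r)u$ for $u\in L^2(Y)$. We fix $\chi\in C_0^\infty(1/2,2)$. From now on, the parameter $\kappa$ in \eqref{exps} is that of Theorem \ref{thm:sob}.

\subsection{The spectral measure}

\begin{proposition}\label{prop:sm}
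Fix $A\ge1$. For $N/100\le R,R'\le N^A$ and $q\ge q_*$,
\[
\big\|\1_{r\sim R}\,\PP\chi(\nu/N)\PP^*\,\1_{r\sim R'}\big\|_{L^{p_*}(X)\to L^q(X)}\lessapprox1 .
\]
\end{proposition}

\begin{proof}
{\bf Step 1: reduction to \eqref{T}.} Let $\nu\sim N$, and fix a large constant $C_0$. For $r\le C_0N$, integration by parts in Schl\"afli's contour integral gives
\begin{equation}\label{J}
J_\nu(r)=\frac1{2\pi}\int\vartheta(s)\,e^{i(r\sin s-\nu s)}\,ds+O(N^{-\infty}),
\end{equation}
where $\vartheta\in C_0^\infty(-\pi,\pi)$ equals $1$ near $[-\pi/2,\pi/2]$. In this region we use the coordinates $x=(r/N,y)$.

For $r\ge C_0N$ we use $x=(y,t)$ with $t=N/r$. Here $J_\nu=\operatorname{Re}H^{(1)}_\nu$, and Debye's expansion \cite[Chapter 8]{Wat} reads
\begin{equation}\label{H}
\begin{gathered}
H_\nu^{(1)}(r)=r^{-1/2}e^{ir}e^{iN\Theta(t,\nu/N)}a_N(t,\nu/N)+O(r^{-\infty}),\\
\Theta(t,\mu)=\frac{\sqrt{1-t^2\mu^2}-1}t-\mu\arccos(t\mu).
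\end{gathered}
\end{equation}
Both $\Theta$ and $a_N$ are smooth across $t=0$, uniformly in $N$, and $|a_N|\sim1$. We treat the two terms of $\operatorname{Re}H_\nu^{(1)}$ separately and drop the factors $e^{\pm ir}$.

Let $G^s$ be the unit speed geodesic flow on $T^*Y\setminus0$. By \eqref{J} and \eqref{H}, the kernel of $J_\nu(r)\chi(\nu/N)$, as a function of its second variable, is a semiclassical Lagrangian distribution on $Y$ which depends smoothly on $x$. Its Lagrangian is
\[
\Gamma_x=\{G^s(y,\eta):\ |\eta|=(r/N)\cos s,\ |s|<\pi/2\}.
\]
In the second region we have one of the two branches $s=\pm\arccos(t|\eta|)$. Each extends smoothly to $t=0$, where it becomes the conic Lagrangian $G^{\pm\pi/2}(T_y^*Y\setminus0)$.

The kernel of $\PP\chi(\nu/N)\PP^*$ is the inner product on $Y$ of two such distributions, with parameters $x$ and $\tilde x$. We localize in $x$ and $\tilde x$, and microlocalize on $Y$. Away from $\Gamma_x\cap\Gamma_{\tilde x}$ the result is negligible. Near a point of intersection we choose coordinates on $Y$ in which both Lagrangians are graphs over the frequency variable $\xi$. This is possible because a quadratic change of coordinates turns the horizontal plane into any prescribed Lagrangian plane transversal to the fibre; cf.\ \cite[Theorem 21.2.16]{Hor}. By Plancherel's theorem, and after dilating $x,\tilde x$ by $N$, the kernel becomes a finite sum of terms
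\begin{equation}\label{rep}
(N/r)^{d/2}(N/r')^{d/2}\,T(x,\tilde x)
\end{equation}
with $T$ as in \eqref{T}, where $\psi$ and $\tilde\psi$ generate $\Gamma_x$ and $\Gamma_{\tilde x}$.

These phases are elliptic. In the first region $\partial_x\psi$ runs over the unit cosphere of the cone. In the second it runs over the graph of $\pm\partial_t\Theta(t,|\eta|)$, and $\partial_t\Theta=t^{-2}(1-\sqrt{1-t^2|\eta|^2})$ is strictly convex in $\eta$.

In the dilated coordinates the volume element of $X$ is comparable to $(r/N)^{n+1}dx$. Moreover $\frac{n+1}{p_*'}-\frac d2=\beta$ and $\frac{n+1}q-\frac d2\le-\beta$. So it is enough to prove
\begin{equation}\label{need}
\|\1_\Omega T\1_{\tilde\Omega}\|_{L^{p_*}\to L^q}\lessapprox(R/R')^\beta,
\end{equation}
where $\Omega$ and $\tilde\Omega$ correspond to $r\sim R$ and $r'\sim R'$. If $R'\le C_1R$, with $C_1$ a large constant, this is Proposition \ref{prop:T}(i). Assume from now on that $R'>C_1R$, and put $L=N^2/R$ and $\ell=N^2/R'$. Then $\tilde\Omega\subset\{|\tilde t|\lesssim\ell\}$.

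{\bf Step 2: verification of \eqref{hyp}.} We show that \eqref{hyp} holds on a neighbourhood of $\Omega$ of size $c'L$, for $|\tilde t|\le c'L$, with some $c'>0$. We return to the undilated coordinates. By compactness, it suffices to work near a point of $\Gamma_x\cap\Gamma_{\tilde x}$ with $\tilde t=0$. There the kernel of $\partial_\xi^2(\psi-\tilde\psi)$ is isomorphic to $T\Gamma_x\cap T\Gamma_{\tilde x}$.

The flow $G^s$ preserves the splitting of $T(T^*Y)$ into the normal Jacobi fields and the plane spanned by the Hamilton and Euler fields. In that plane, $T\Gamma_{\tilde x}$ contains only the Euler direction. There are three cases.

\emph{(a) The point $x$ is not at $t=0$.} Then $L\sim N$. The part of $T\Gamma_x$ in the plane has a nonzero Hamilton component. So the intersection consists of the normal Jacobi fields vanishing at both ends of a geodesic of length $\pi/2\pm s\in(0,\pi)$, and has dimension at most $\kappa$. Stationary phase in $d-\kappa$ nondegenerate variables, with the trivial bound in the others, gives \eqref{hyp}.

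\emph{(b) The point $x$ is at $t=0$, on the same branch as $\tilde x$.} Then the base points coincide and $\tilde\psi=\psi$. Nearby, $N|x-\tilde x|\gtrsim L$. At each $\xi$ the phase $(\psi(x,\xi)-\psi(\tilde x,\xi))/|x-\tilde x|$ has either a nonzero gradient or a definite Hessian. The integral in \eqref{hyp} is thus $O(L^{-d/2})$.

\emph{(c) The point $x$ is at $t=0$, on the opposite branch.} Write $\xi=\mu(1,\omega)$ after a linear change of variables. By homogeneity,
\[
\psi-\tilde\psi=\mu S(\omega)+t\mu^2S_1(\omega)+O(t^2+|\tilde t|),\qquad S_1\ne0,
\]
where $S$ and $S_1$ also depend on the base points in $Y$ and the remainder may be differentiated in $\xi$. The intersection of the tangent spaces now consists of the Euler field and the Jacobi fields vanishing at the ends of a geodesic of length $\pi$. So $S''$ has rank at least $d-1-\kappa$.

Apply the Morse lemma and stationary phase in $d-1-\kappa$ of the variables $\omega$. This yields a factor $N^{-(d-1-\kappa)/2}$ and an amplitude of bounded variation in $\mu$. The critical value has second derivative in $\mu$ of size comparable to $t$. Van der Corput's lemma then yields the factor $(Nt)^{-1/2}\sim L^{-1/2}$. The remaining $\kappa$ variables are estimated trivially, and \eqref{hyp} follows since $L\lesssim N$.

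{\bf Step 3.} If $\ell\ge1$, then \eqref{need} follows from Proposition \ref{prop:T}(ii), after changing $L$ by a constant factor. If $\ell<1$, Sobolev embedding in $\tilde t$, applied to $T^*$, gains a factor $\ell^{1/p_*'}\le\ell^\beta$ over the slab $|\tilde t|\lesssim1$. On that slab we use part (ii) of the proposition if $L\ge C_1$, and part (i) if $L<C_1$. In both cases we get \eqref{need}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sob}}
Write $\alpha=\frac1p-\frac12$ and $\alpha'=\frac12-\frac1q$. By \eqref{range}, both lie in $(\frac1{2n},\frac12)$. By scaling we may take $\sigma=\zeta^2$ with $|\zeta|=1$ and $\operatorname{Im}\zeta>0$.

{\bf Step 1: an elliptic estimate.} We claim that
\begin{equation}\label{ell}
\|m(\sqrt{\LL_V})\|_{L^p\to L^q}\lesssim\sup_{\lambda\ge0}\,(1+\lambda^2)|m(\lambda)| .
\end{equation}
Let $u=\1_{[0,1]}(\sqrt{\LL_V})u$. On $r\ge1$, elliptic regularity gives $|u|\lesssim\|u\|_2$. On $r\le1$, the bound $|J_\nu(r)|\le(r/2)^\nu/\Gamma(\nu+1)$ gives $|u|\lesssim r^{\nu_0-k}\|u\|_2$. Hence $\|u\|_q\lesssim\|u\|_2$ whenever $0\le\alpha'<\min(\frac12,\frac{1+\nu_0}n)$.

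By scaling, $\|\1_{[0,\lambda]}(\sqrt{\LL_V})\|_{2\to q}\lesssim\lambda^{n\alpha'}$. Real interpolation between two nearby values of $q$ gives $\|u\|_q\lesssim\|\LL_V^{n\alpha'/2}u\|_2$ for all $u$. This and its dual imply \eqref{ell}, because $n(\alpha+\alpha')\le2$.

{\bf Step 2: decomposition in time.} Insert a dyadic partition of unity $\{\vartheta_j\}_{j\ge0}$ into the identity
\[
\frac1{\lambda^2-\zeta^2}=\frac i\zeta\int_0^\infty e^{i\zeta\tau}\cos(\lambda\tau)\,d\tau=\sum_{j\ge0}m_j(\lambda).
\]
The term $m_0$ is $O((1+\lambda^2)^{-1})$ and is covered by \eqref{ell}. For $j\ge1$, and with the sign of $\operatorname{Re}\zeta$, the function $\vartheta_j(\tau)e^{i(\zeta\mp1)\tau}$ is a bump adapted to $\tau\sim2^j$, uniformly in $\zeta$. Thus $|m_j(\lambda)|\lesssim2^j(1+2^j|\lambda-1|)^{-M}$. We show that
\begin{equation}\label{mj}
\|m_j(\sqrt{\LL_V})\|_{L^p\to L^q}\lesssim2^{-cj}
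\end{equation}
for some $c>0$. By \eqref{ell} we may assume that $j$ is large.

Let $C_2$ be large. On $r\ge C_22^j/2$, after rescaling by $2^{-j}$, the geometry and the potential are uniformly bounded and the injectivity radius is large. By finite speed of propagation and the Hadamard parametrix, the kernel of $m_j(\sqrt{\LL_V})\1_{r>C_22^j}$ is supported at distances $O(2^j)$, and equals
\[
2^{-jd/2}e^{\pm i\operatorname{dist}}a_j+O(2^{-jM}).
\]
Here $a_j$ is smooth at scale $2^j$ and supported where $\operatorname{dist}\sim2^j$. Stein's oscillatory integral theorem \cite[Chapters 2 and 5]{Sog} bounds its norm from $L^{\bar p}$ to $L^{\bar q}$ by $C2^{j(n/\bar p'-d/2)}$ when $\bar p\le2$ and $\bar q\ge\frac{n+1}{n-1}\bar p'$. Interpolating between $\bar p=\frac{2n}{n+1}$, the dual estimates and $(\bar p,\bar q)=(1,\infty)$, we obtain \eqref{mj} for this part.

In the remaining part both radii are $O(2^j)$. By \eqref{ell} we may now multiply $m_j$ by a smooth cutoff to $[1/2,2]$ which equals $1$ near $\lambda=1$. We keep the name $m_j$, and note that $\|m_j\|_{L^1}\lesssim1$.

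{\bf Step 3: a pointwise bound.} Let $M_j(\varrho)=\int m_j(\lambda)J_0(\lambda\varrho)\lambda\,d\lambda$. Then $|M_j|\lesssim2^{-j/2}$. For $\varrho\gtrsim2^j$ this follows from the decay of $J_0$. For $\varrho\ll2^j$ it follows because the Fourier transform of $\lambda m_j(\lambda)$ is $O(2^{-jM})$ on $[-\varrho,\varrho]$.

Weber's exponential integral and Schl\"afli's formula for $I_\nu$ \cite[\S13.31, \S6.22]{Wat} give the classical identity
\begin{equation}\label{DF}
K_{m_j}=\frac1\pi\int_0^\pi M_j(\varrho_s)\cos(s\nu)\,ds-\frac{\sin\pi\nu}\pi\int_0^\infty M_j(\tilde\varrho_s)e^{-s\nu}\,ds,
\end{equation}
where $\varrho_s^2=r^2+r'^2-2rr'\cos s$ and $\tilde\varrho_s^2=r^2+r'^2+2rr'\cosh s$. In particular $|K_{m_j}|\lesssim2^{-j/2}$ for all $\nu\ge\nu_0$.

By the local Weyl bound, a bounded function of $\nu$ supported in $\nu\lesssim N$ has kernel $O(N^d)$ on $Y\times Y$. We also have
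\[
\int_0^\pi|\chi(\nu/N)e^{\pm is\nu}(y,y')|\,ds\lesssim N^{d-1}.
\]
Indeed, this kernel is locally $N^d\int e^{iNS}b\,d\xi$, where $S$ is homogeneous of degree one in $\xi$ and $|\partial_sS|\sim1$. Integration by parts in $|\xi|$ gains $(1+N|S|)^{-2}$, whose integral in $s$ is $O(1/N)$. Hence \eqref{DF} implies
\begin{equation}\label{pt}
|\chi(\nu/N)K_{m_j}(r,r',\nu)(y,y')|\lesssim N^{2k}2^{-j/2}.
\end{equation}

{\bf Step 4: summation.} Fix a small $\delta>0$ and decompose dyadically in $\nu\sim N$.

First let $N\le2^{\delta j}$. We have $|J_\nu(r)|\lesssim N^Cw(r)$ with $w=\min(r^{\nu_0},r^{-1/2})$. So for $0<\theta<1$, the kernel of this part is at most a constant times
\[
2^{C\delta j-\theta j/2}\,(rr')^{-k}\big(w(r)w(r')\big)^{1-\theta}.
\]
Since $\frac12<n\alpha,n\alpha'<1+\nu_0$, the function $r^{-k}w^{1-\theta}$ belongs to $L^q(X)\cap L^{p'}(X)$ when $\theta$ is small. Taking $\delta\ll\theta$, we get \eqref{mj} for this part.

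Next let $N>2^{\delta j}$. If $r\le N/16$, then $|J_\nu(\lambda r)|\le(8r/N)^{N/2}$, so the terms in which one of the radii is at most $N/16$ contribute $O(2^{-jM})$ in total. There remain $O(j^3)$ pieces with $r\sim R$, $r'\sim R'$ and $N\lesssim R,R'\lesssim2^j$.

By \eqref{fc} and Proposition \ref{prop:sm}, each of these pieces has norm $O(2^{\epsilon j})$ from $L^{p_*}$ to $L^{\bar q}$ for all $\bar q\ge q_*$, and also between the dual spaces. By \eqref{pt}, it has norm $O(2^{-j/2})$ from $L^1$ to $L^\infty$. In the coordinates $(\alpha,\alpha')$, the convex hull of these exponents is the pentagon
\[
\frac1{2n-\kappa}\le\alpha,\alpha'\le\frac12,\qquad\alpha+\alpha'\ge\frac2{n+1}.
\]
Our pair lies in its interior, so we can interpolate with a positive weight on the vertex $L^1\to L^\infty$. Taking $\epsilon$ small proves \eqref{mj}, and the theorem follows. \qed

\section{The necessary conditions and the inhomogeneous Strichartz estimate}

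\subsection{The proof of Theorem \ref{thm:nec}}
We keep the notation $\alpha,\alpha'$. By duality it suffices to prove the inequalities with $\alpha'$ in place of $\mu$. Let $F\in C_0^\infty(X)$. Beyond the support of $F$, the limit of $(\LL_V-\sigma)^{-1}F$ as $\sigma\to1+i0$ is
\[
u=\frac{i\pi}2\,r^{-k}H_\nu^{(1)}(r)\,\PP^*F .
\]
So \eqref{sob} bounds the $L^q$ norm of $u$ in that region by $C\|F\|_p$.

(i) A ray leaving a point of the cone can sweep out any geodesic of $Y$ of length less than $\pi$ on its way to infinity. So we can choose a point $\tilde x_0$ with $r'\sim N$, a point $x_0$ with $t=0$ on the branch of $H_\nu^{(1)}$, and a frequency $\xi_0$, as in case (a) above, such that
\[
\partial_\xi\Psi(x_0,\xi_0)=\partial_\xi\tilde\Psi(\tilde x_0,\xi_0)
\]
and the Hessian of $\psi-\tilde\psi$ at this point has a $j$-dimensional kernel $\mathcal K$. We use the dilated coordinates, and choose the cutoffs in \eqref{rep} to equal $1$ near this ray.

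Let $\rho=N^{2/3}$, and let $B$ be the tube
\[
|\tilde t-\tilde t_0|\le\rho,\qquad|\partial_\xi\tilde\Psi(\tilde x,\xi_0)-\partial_\xi\tilde\Psi(\tilde x_0,\xi_0)|\le\rho^{1/2},
\]
so that $|B|\sim\rho^{(n+1)/2}$. Take $F=e^{i\tilde\Psi(\tilde x,\xi_0)}\chi_B$, where $\chi_B\ge0$ is a smooth bump adapted to $B$. By non-stationary phase, all other angular frequencies and all other microlocal pieces contribute negligibly to $u$. Here we use that $J_\nu(r')H^{(1)}_\nu(r)$ is bounded uniformly in $\nu$ for $r\ge r'\ge1$.

The local Fourier transform of $\PP^*F$ is $|B|e^{-i\tilde\Psi(\tilde x_0,\xi)}b(\xi)$, where $b$ is a Schwartz function adapted to $|\xi-\xi_0|\le\rho^{-1/2}$ with $|b(\xi_0)|\sim1$. Hence $\|\PP^*F\|_2^2\sim\rho|B|$. Write $u=(N/r)^{d/2}e^{ir}v$. By \eqref{H}, the $L^2$ norm of $v$ on each slice $t=\text{const}$ is comparable to $\|\PP^*F\|_2$. So
\[
\|v\|_{L^2(t\sim\rho)}^2\sim\rho^2|B| .
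\]

Next we locate $v$ in the slab $t\sim\rho$. Since $N\rho^{-1/2}=\rho$, it is negligible unless $|x-x_0|\lessapprox\rho$. For such $x$ and for $|\xi-\xi_0|\lessapprox\rho^{-1/2}$, the Hessian of the phase applied to unit vectors of $\mathcal K$ is $\lessapprox\rho$, and the higher derivatives are $O(\rho^{3/2})$. Integrating by parts along $\mathcal K$, we see that $v$ is negligible unless the $\mathcal K$-component of $\partial_\xi\Psi(x,\xi_0)-\partial_\xi\tilde\Psi(\tilde x_0,\xi_0)$ is $\lessapprox\rho^{1/2}$. So $v$ is concentrated on a set of measure $\lessapprox\rho^{n-j/2}$.

In the slab we have $r/N\sim N/\rho=\rho^{1/2}$. H\"older's inequality now gives
\[
\frac{\|u\|_q}{\|F\|_p}\gtrapprox\rho^{\frac12(1-(n+1)\alpha')}\cdot\rho\cdot\rho^{-(n-j/2)\alpha'}\cdot\rho^{-\frac{n+1}2\alpha}.
\]
The total exponent cannot be positive. This means that $(2n-j)\alpha'+(n+1)(\alpha+\alpha')\ge3$.

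(ii) Let the radius be $a<1$, and put $s=\pi a-\pi/2$. On spherical harmonics of degree $l$, $\nu$ equals $\nu_l=(l+k)/a+O(1/l)$. Fix $y_0\in Y$, take $\chi\ge0$ nonzero, and set
\[
F=N^{-d}(N/r)^{k+1}e^{-ir\sin s}\chi_1(r/N)\,\chi(\nu/N)\delta_{y_0}.
\]
Here $\chi_1\in C_0^\infty(0,\infty)$ equals $1$ on $[\frac1{4\cos s},\frac4{\cos s}]$. Then $\|F\|_p\lesssim N^{1/p}$. By \eqref{J} and stationary phase in both variables,
\[
\PP^*F=\frac{N^{-k}}{\cos s}\big(e^{-is\nu}+O(N^{-1})\big)\chi(\nu/N)\delta_{y_0}.
\]
For $r\sim C_3N^2$ with $C_3$ large, $H_\nu^{(1)}(r)=(2/\pi r)^{1/2}e^{i(r-\pi\nu/2-\pi/4)}(1+O(C_3^{-1}))$.

The product of the two phases is $e^{-i\pi a\nu_l}=(-1)^le^{-i\pi k}(1+O(1/N))$. The zonal harmonic of degree $l$ has sign $(-1)^l$ near the antipode of $y_0$. Hence all terms add coherently within distance $c/N$ of the antipode, and there
\[
|u|\gtrsim r^{-d/2}N^{d-k}\sim N^{-k}.
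\]
This region of $X$ has volume comparable to $N^{n+1}$. It follows that $\frac{n+1}q-k\le\frac1p$, which is $n\alpha'+\alpha+\alpha'\ge1$. \qed

\subsection{The proof of Corollary \ref{cor}}
For the given exponents, $\mu=s/n$ and $1/p-1/q=2/n$. So \eqref{sob} fails by Theorem \ref{thm:nec}(ii).

Suppose that \eqref{str} holds. Since $L^p\subset L^{p,2}$ and $L^{q,2}\subset L^q$, it also holds with Lebesgue norms. For $f_1,f_2\in C_0^\infty(X)$, convolution with $\1_{t>0}\langle e^{it\LL_V}f_1,f_2\rangle$ is then bounded on $L^2(0,\infty)$, with norm at most $C\|f_1\|_p\|f_2\|_{q'}$. The Laplace transform of this kernel obeys the same bound in the right half-plane. This gives \eqref{sob} in one half-plane, and in the other by complex conjugation, which is a contradiction. For $s=1$ this implication appears in \cite[Section 8]{HZ}. \qed

\begin{thebibliography}{99}
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.
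\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.
\bibitem{BHS} D. Beltran, J. Hickman and C. D. Sogge, Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds, Anal. PDE 13 (2020).
\bibitem{BHSS} M. D. Blair, X. Huang, Y. Sire and C. D. Sogge, Uniform Sobolev estimates on compact manifolds involving singular potentials, Rev. Mat. Iberoam. 38 (2022).
\bibitem{BM} J.-M. Bouclet and H. Mizutani, Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math. 182 (2015).
\bibitem{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. 21 (2011).
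\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay, Indiana Univ. Math. J. 53 (2004).
\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical singularities I, Comm. Pure Appl. Math. 35 (1982).
\bibitem{GH} C. Guillarmou and A. Hassell, Uniform Sobolev estimates for non-trapping metrics, J. Inst. Math. Jussieu 13 (2014).
\bibitem{GHK} C. Guillarmou, A. Hassell and K. Krupchyk, Eigenvalue bounds for non-self-adjoint Schr\"odinger operators with nontrapping metrics, Anal. PDE 13 (2020).
\bibitem{GHI} L. Guth, J. Hickman and M. Iliopoulou, Sharp estimates for oscillatory integral operators via polynomial partitioning, Acta Math. 223 (2019).
\bibitem{Gut} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation, Math. Ann. 328 (2004).
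\bibitem{HZ} A. Hassell and J. Zhang, Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds, Anal. PDE 9 (2016).
\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.
\bibitem{ILX} A. Iosevich, B. Liu and Y. Xi, Microlocal decoupling inequalities and the distance problem on Riemannian manifolds, Amer. J. Math. 144 (2022).
\bibitem{JZ} Q. Jia and J. Zhang, The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations, arXiv:2606.09280.
\bibitem{KR} N. H. Katz and K. M. Rogers, On the polynomial Wolff axioms, Geom. Funct. Anal. 28 (2018).
\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987).
\bibitem{MZZ} H. Mizutani, J. Zhang and J. Zheng, Uniform resolvent estimates for Schr\"odinger operator with an inverse-square potential, J. Funct. Anal. 278 (2020); arXiv:1903.05040.
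\bibitem{Pham} F. Pham, Vanishing homologies and the $n$ variable saddlepoint method, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem{Sog} C. D. Sogge, \emph{Fourier integrals in classical analysis}, 2nd ed., Cambridge University Press, 2017.
\bibitem{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{Wolff} T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math. 153 (2001).
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\bibitem{ZZ} J. Zhang and J. Zheng, Global-in-time Strichartz estimates and cubic Schr\"odinger equation in a conical singular space, arXiv:1702.05813.
\end{thebibliography}

\end{document}
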